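# Sets of integers with no difference in a Cantor set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal C$ be the set of non-negative integers whose base-$b$ digits lie in a set $D\ni0$. Burgin, Fragkos, Lacey, Mena and Reguera proved that a subset of $\{1,\dots,N\}$ with no non-zero difference in $\mathcal C$ has density $O(1/\log N)$. They asked whether a power saving holds. We improve their bound to $\exp(-(\log N)^{\gamma})$ for every $b$ and $D$. We also show that a power saving fails in general, and in particular for the middle-third set. For the integers with no decimal digit 9, the extremal density is $\exp(-\Theta(\sqrt{\log N}))$.

## 1. Introduction

Throughout, $b\ge3$, $0\in D\subset\{0,\dots,b-1\}$, $2\le|D|<b$, and
$$\mathcal C=\mathcal C_{b,D}=\Big\{\sum_{j=0}^k d_jb^j:\ k\ge0,\ d_j\in D\Big\}.$$
Constants may depend on $b$ and $D$, and $N$ is sufficiently large. We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from a real number $x$ to $\mathbb Z$.

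A set $A$ *avoids* $\mathcal C$ if $(A-A)\cap\mathcal C\subset\{0\}$. Let $I(N)$ be the largest value of $|A|/N$ over sets $A\subset\{1,\dots,N\}$ avoiding $\mathcal C$. The *van der Corput constant* $\tau(N)$ is the infimum of $a_0$ over real cosine polynomials
$$\Psi(x)=a_0+\sum_{n\in\mathcal C,\ 0<n<N}a_n\cos 2\pi nx,\qquad \Psi\ge0,\quad\Psi(0)=1. \tag{1}$$
It is classical that $I(N)\le2\tau(N)$. Indeed, if $A$ avoids $\mathcal C$, then
$$a_0|A|=\frac1{2N}\sum_{j=0}^{2N-1}\Psi\Big(\frac j{2N}\Big)\Big|\sum_{a\in A}e\Big(\frac{aj}{2N}\Big)\Big|^2\ge\frac{|A|^2}{2N}.$$

### Previous results

The first main result of Burgin, Fragkos, Lacey, Mena and Reguera [3, §3] is that $\mathcal C$ is van der Corput and intersective, with
$$I(N)\ll\tau(N)\le\frac{\log b}{\log N}. \tag{2}$$
They obtain power savings for certain sets with signed digits. They ask whether $I(N)\ll N^{-c}$ or $\tau(N)\ll N^{-c}$ always holds, and note that this is open even for $\mathcal C_{3,\{0,2\}}$. To my knowledge, (2) is the best general bound so far.

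For the weaker problem of Diophantine approximation, Iyer [4] proved that for every real $\theta$ there is $n\in\mathcal C_{b,\{0,1\}}$ with $0<n\le N$ and $\|n\theta\|\ll(\log N)^{-2}$.

### New results

**Theorem 1.** *For each $b$ there is $\gamma>0$ such that, for every $D$,*
$$I(N)\le\exp\big(-(\log N)^{\gamma}\big).$$

**Theorem 2.** *If $b-1\notin D$ or $\gcd D>1$, then*
$$2\tau(N)\ge I(N)\ge\exp\big(-C\sqrt{\log N}\big).$$

So both forms of the question in [3] have a negative answer, already for the middle-third set. As a general statement, Theorem 1 is optimal apart from the value of $\gamma$.

**Theorem 3.** *Let $D^*=\{d\in D:\ b-1-d\in D\}$.*

*(a) If $D^*=\emptyset$, then $\tau(N)\ge(\log N)^{-C}$.*

*(b) If $\gcd(D^*-D^*)=1$, then $\tau(N)\le\exp(-c\sqrt{\log N})$.*

Part (a) applies to $D=\{0,1\}$ with $b\ge4$. Hence Theorem 1 is false for $\tau$, and it cannot be deduced from $I\le2\tau$.

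Part (b) matches Theorem 2 when $b-1\notin D$. For example, if $b\ge4$ and $D=\{0,\dots,b-2\}$, then both $I(N)$ and $\tau(N)$ are $\exp(-\Theta(\sqrt{\log N}))$.

**Theorem 4.** *If $b-1\in D$ and $D$ contains two consecutive integers, then $I(N)\ll N^{-c}$ with $c=\log\frac b{b-1}\big/(2\log b)$.*

Thus, among digit sets containing two consecutive integers, $I(N)$ has a power saving exactly when $b-1\in D$.

Theorem 1 also improves Iyer's bound. Divide $\mathbb R/\mathbb Z$ into $\lceil 1/I(N)\rceil-1$ equal arcs. One arc contains $a\theta$ for more than $I(N)N$ integers $a\in[1,N]$. Hence some $n\in\mathcal C$ with $0<n<N$ has $\|n\theta\|\le2\exp(-(\log N)^\gamma)$.

Several questions remain open. I do not determine the best $\gamma$ for the middle-third set. I do not decide whether $\tau$ has a power saving when $b-1\in D$ and $\gcd D=1$. For $I$, the power-saving question remains only when, in addition, $D$ has no two consecutive elements, which forces $b\ge6$.

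## 2. Proof of Theorem 1

We blur each digit of a point of $A$ to a set of one or two adjacent digits. We then choose a weight on $A$ that is extremal for a hypercontractive inequality. Extremality forces the blurred digits, revealed one at a time, all to have nearly uniform conditional laws with high probability. Two blurred points can then be coupled so that their difference has only digits 0 and 1.

Gaining a power of a small influence from hypercontractivity is an idea of Kahn, Kalai and Linial [5]. The sequential coupling is in the spirit of Marton [6].

### 2.1 Reduction to boxes

Let $\mathcal B=\mathcal C_{b,\{0,1\}}$ and $Q(m,L)=\{0,\dots,b^L-1\}^m$. Call $A\subset Q(m,L)$ *free* if it has no distinct elements $x,x'$ with $x'-x\in\mathcal B^m$.

Writing out digits identifies $Q(m,L)$ with $\mathcal X^U$, where $\mathcal X=\{0,\dots,b-1\}$ and $U$ is an array of $m$ rows of $L$ digit positions. Fixing one row of a free set gives a free subset of $Q(m-1,L)$. Fixing the top $\ell$ digits of every row gives a free subset of $Q(m,L-\ell)$.

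**Proposition 5.** *There is $\varepsilon=\varepsilon(b)>0$ such that, for large $M$ and $\ell=\lceil2\log_bM\rceil$, every free subset of $Q(M,M\ell)$ has density less than $\exp(-M^\varepsilon)$.*

To deduce Theorem 1, take $d\in D\setminus\{0\}$ and $M=\lfloor(\log N)^{1/3}\rfloor$. Then $N_0=db^{M^2\ell}\le N$. An interval of $N_0$ integers is a disjoint union of $d$ translates of the image of $Q(M,M\ell)$ under
$$x\mapsto d\sum_{i=1}^M x_ib^{(i-1)M\ell}.$$
In each translate, a set avoiding $\mathcal C$ pulls back to a free set. Covering $\{1,\dots,N\}$ by at most $2N/N_0$ such intervals gives $I(N)\le2\exp(-M^\varepsilon)$. So $\gamma=\varepsilon/4$ works.

### 2.2 Coupling one digit

Let $\mathcal Y$ consist of the singletons $\{a\}\subset\mathcal X$ and the *pairs* $\{a,a+1\}\subset\mathcal X$. Let $u$ be the uniform law on the singletons. Distances between laws are $\ell^1$ distances.

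**Lemma 6.** *There is $\eta=\eta(b)\in(0,1/10)$ with the following property. Let $t\in\{0,1\}$, and let $\sigma,\sigma'$ be laws on $\mathcal Y$ within $10\eta$ of $u$. Then there is a random triple $(y,y',t')$ with $y\sim\sigma$, $y'\sim\sigma'$, $t'\in\{0,1\}$ and*
$$a'-a-t+bt'\in\{0,1\}\qquad\text{for all }a\in y,\ a'\in y'. \tag{3}$$
*With probability at least $1/4$, both sets are singletons and the expression in (3) equals 1.*

Here $t$ and $t'$ are the incoming and outgoing carries.

*Proof.* Match the whole mass of each pair $y=\{a,a+1\}$ with $y'=\{(a+1+t)\bmod b\}$. Match the whole mass of each pair $y'=\{a',a'+1\}$ with $y=\{(a'-t)\bmod b\}$. In both cases (3) holds for a suitable $t'\in\{0,1\}$.

The remaining masses lie on singletons, equal $1/b+O(\eta)$ each, and have the same total on the two sides. We may match $\{a\}$ with $\{(a+t+c)\bmod b\}$ for $c\in\{0,1\}$, and then (3) holds with value $c$. These matches form a cycle of length $2b$. Edge weights $1/(2b)$ give every vertex mass $1/b$.

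For a connected bipartite graph, the linear map from edge weights to vertex masses is onto the space of vectors with equal totals on the two sides. So the required masses are produced by edge weights $1/(2b)+O(\eta)$. For small $\eta$ these are at least $1/(4b)$, which proves both claims. ∎

### 2.3 A noise operator

Consider the following Markov chain on $\mathcal Y$. A pair stays fixed. A singleton moves to each pair containing it with probability $\eta/4$, and otherwise stays fixed.

Take $X$ uniform on $\mathcal X$ and run two steps from $\{X\}$, obtaining $Z$ and then $Y$. Let $P$ be the law of $(X,Z,Y)$. Its support is exactly $\{x\in z\subset y\}$. The variables $X$ and $Y$ are independent given $Z$, and the law $P_Y$ of $Y$ is within $2\eta$ of $u$.

Put $V=(X,Z)$ and $Tf(y)=\mathbb E[f(V)\mid Y=y]$. If $\|Tf\|_2=\|f\|_2$, then $f$ is constant on $\{(x,z):x\in z\subset y\}$ for each pair $y$. These sets overlap in a chain, so $f$ is constant. Hence there is $\lambda\in(0,1)$ such that $\|Tf\|_2\le\lambda\|f\|_2$ whenever $\mathbb Ef=0$.

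We keep the letters $X,Z,Y,V,P,T$ for independent copies and tensor powers indexed by $U$. Norms and unmarked expectations refer to $P$. The symbol $\mathbb E_J$ averages the coordinates in $J$, and $T_J$ acts only on those coordinates.

Let $f=\sum_{S\subset U}f_S$ be the orthogonal decomposition in which $f_S$ depends only on the coordinates in $S$ and has mean zero in each of them. The functions $Tf_S$ are orthogonal, and $\|Tf_S\|_2\le\lambda^{|S|}\|f_S\|_2$.

Let $\mathsf N$ be the tensor power of the operator $f\mapsto\sqrt\lambda f+(1-\sqrt\lambda)\mathbb Ef$. The general hypercontractivity theorem [7, Chapter 10] says that, for a fixed finite probability space and fixed $\lambda<1$, there is $p_0\in(1,2)$ with $\|\mathsf Nf\|_2\le\|f\|_{p_0}$ in every dimension. Therefore
$$\|Tf\|_2^2\le\sum_S\lambda^{|S|}\|f_S\|_2^2=\|\mathsf Nf\|_2^2\le\|f\|_{p_0}^2. \tag{4}$$

Fix $p\in(p_0,2)$ and set
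$$\theta=1-p/2,\qquad\varepsilon=\theta/2,\qquad k=M^\varepsilon,\qquad\kappa=4k/M.$$
Then $\kappa\to0$ and $k\kappa^\theta\to0$ as $M\to\infty$.

### 2.4 The extremal weight

Let $\Lambda(m,L)$ be the maximum of $\|T\phi\|_2$ over all free $A\subset Q(m,L)$ and all $\phi(x,z)\ge0$ that vanish for $x\notin A$ and have $\|\phi\|_p=1$. By (4), $\Lambda(m,L)\le1$. A free set of density $\alpha$ gives $\Lambda(m,L)\ge\alpha$, on taking $\phi=\alpha^{-1/p}1_A(x)$.

Suppose Proposition 5 fails for a large $M$, so that $\Lambda(M,M\ell)\ge e^{-k}$. Choose integers $0\le s_1,s_2\le M/2$ maximizing
$$e^{-\kappa(s_1+s_2)}\Lambda\big(M-s_1,(M-s_2)\ell\big).$$
The maximum is at least $e^{-k}$, so $s_1+s_2\le M/4$. Put $m=M-s_1$, $L=(M-s_2)\ell$ and $\Lambda=\Lambda(m,L)$. Then
$$\Lambda\ge e^{-k},\qquad\Lambda(m-1,L)\le e^\kappa\Lambda,\qquad\Lambda(m,L-\ell)\le e^\kappa\Lambda. \tag{5}$$

Fix $A$ and $\phi$ attaining $\Lambda$. Put
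$$F=T\phi,\qquad W(z)=\mathbb E[F(Y)\mid Z=z].$$
Every $\psi\ge0$ that vanishes for $x\notin A$ satisfies
$$\|T\psi\|_2\le\Lambda\|\psi\|_p. \tag{6}$$
Hence $\mathbb E[\psi W]=\langle T\psi,F\rangle\le\Lambda^2\|\psi\|_p$, with equality for $\psi=\phi$. The equality case of Hölder's inequality gives
$$\phi(x,z)=1_A(x)\big(W(z)/\Lambda^2\big)^r,\qquad r=\frac1{p-1}. \tag{7}$$

Define a probability law for $(X,Z,Y)$ by
$$d\mu=\Lambda^{-2}\phi(V)F(Y)\,dP.$$
Under $\mu$, the variable $V$ has density $\phi^p$, by (7), and $Y$ has density $F^2/\Lambda^2$.

Let $J_0\subset U$ consist of the top $\ell$ positions of every row, and put $U'=U\setminus J_0$. Let $\nu$ be the law of $Y_{U'}$ under $\mu$. Call $(h,y)\in\mathcal X^{J_0}\times\mathcal Y^{U'}$ *occupied* if some $x\in A$ has $x_{J_0}=h$ and $x_j\in y_j$ for all $j\in U'$.

**Lemma 7.** *(a) For every $j\in U$, $\|F-\mathbb E_jF\|_2^2\ll\kappa\Lambda^2$.*

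*(b) If $h$ is uniform and independent of $y\sim\nu$, then $(h,y)$ is occupied with probability $1-O(\kappa)$.*

*Proof.* Let $J$ be a row or $J_0$. Put $R=T_{U\setminus J}\phi$. This is a function of $v=V_J$ and $y=Y_{U\setminus J}$. Put $\rho(v)=\|R(v,\cdot)\|_2$.

Each section $\phi(v,\cdot)$ is supported over a free set. So (5) gives $\rho(v)\le e^\kappa\Lambda\|\phi(v,\cdot)\|_p$, and hence $\|\rho\|_p\le e^\kappa\Lambda$.

Decompose $R=\sum_{S\subset J}R_S$ in the variable $v$. By the triangle inequality and (4),
$$\sum_{S\subset J}\lambda^{|S|}\|R_S\|_2^2=\|\mathsf N_JR\|_2^2\le\|\mathsf N_J\rho\|_2^2\le e^{2\kappa}\Lambda^2.$$
Put $\bar F=R_\emptyset=\mathbb E_JF$ and $\Delta=\|F-\bar F\|_2^2$. Then $\|\bar F\|_2^2=\Lambda^2-\Delta$, and
$$\Delta\le\sum_{S\ne\emptyset}\lambda^{2|S|}\|R_S\|_2^2\le\lambda\big(e^{2\kappa}\Lambda^2-\Lambda^2+\Delta\big).$$
Thus $\Delta\ll\kappa\Lambda^2$. Taking $J$ to be the row containing $j$ proves (a).

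For (b), take $J=J_0$ and set
$$w(v)=\big\|\bar F\,1_{R(v,\cdot)>0}\big\|_2^2\big/\|\bar F\|_2^2\in[0,1].$$
Let $p'>2$ be the exponent conjugate to $p$. Cauchy–Schwarz and Hölder give
$$\|\bar F\|_2^2=\mathbb E_v\langle R(v,\cdot),\bar F\rangle\le\|\bar F\|_2\,\mathbb E[\rho\, w^{1/2}]\le\|\bar F\|_2\,e^\kappa\Lambda\,(\mathbb Ew)^{1/p'}.$$
So $\mathbb Ew\ge1-O(\kappa)$.

The density of $\nu$ is $\mathbb E_JF^2/\Lambda^2\ge\bar F^2/\Lambda^2$. The $X$-component $h$ of $v$ is uniform under $P$, and $R(v,y)>0$ implies that $(h,y)$ is occupied. So the probability in (b) is at least $\Lambda^{-2}\|\bar F\|_2^2\,\mathbb Ew=1-O(\kappa)$. ∎

### 2.5 An entropy bound

Write $\mathrm{KL}$ for relative entropy.

**Lemma 8.** $\mathrm{KL}(\mu\|P)\ll k$.

*Proof.* Put $K=\mathrm{KL}(\mu\|P)$. The relative entropies of the two marginals are $K_V=\mathbb E_\mu\log\phi^p$ and $K_Y=\mathbb E_\mu\log(F^2/\Lambda^2)$. By definition,
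$$K=\frac{K_V}p+\frac{K_Y}2+\log\frac1\Lambda.$$
The function $f=\phi(V)^{p/p_0}F(Y)/\Lambda$ has $\mathbb Ef\le1$, by Cauchy–Schwarz and (4). Jensen's inequality gives $\mathbb E_\mu\log f\le K+\log\mathbb Ef$, so
$$\frac{K_V}{p_0}+\frac{K_Y}2\le K.$$
Comparing the two displays and using (5), we get $(1/p_0-1/p)K_V\le k$. Since $K_Y\le K$, the first display now gives $K\ll k$. ∎

Define
$$G(z)=P(X\in A\mid Z=z),\qquad H(z)=\mathbb E[\phi\mid Z=z]=\Lambda^{-2r}G(z)W(z)^r.$$
A *$j$-line* is obtained by fixing all coordinates $z_{-j}$ other than $z_j$. Let $B_j$ be the set of $z_{-j}$ for which $\max H>(1+\eta)\min H$ on the corresponding line.

**Lemma 9.** $\sum_{j\in U}\mu(B_j)\ll k$.

*Proof.* Fix $z_{-j}$ of positive $\mu$-probability, and regard $G$ and $W$ as functions of the single coordinate $z=z_j$. By (7) and conditional independence under $P$, the conditional law of $(X_j,Z_j,Y_j)$ under $\mu$ has the form
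$$\sigma(x,z,y)\propto g(x)\,W(z)^r f(y)\,P(x,z,y), \tag{8}$$
where $g,f\ge0$, $G(z)=\mathbb E[g(X_j)\mid Z_j=z]$ and $W(z)=\mathbb E[f(Y_j)\mid Z_j=z]$. Explicitly,
$$g(x)=P(X\in A\mid X_j=x,\ z_{-j}),\qquad f(y)=\mathbb E[F(Y)\mid Y_j=y,\ z_{-j}].$$
Thus $\sigma(z)\propto G(z)W(z)^{1+r}P(z)$. Given $z$, the density of $\sigma$ with respect to $P(\cdot\mid z)$ is $g(x)f(y)/(G(z)W(z))$. Put
$$d(\sigma)=\sum_z\sigma(z)\,\mathrm{KL}\big(\sigma(\cdot\mid z)\,\|\,P(\cdot\mid z)\big).$$

*Claim.* There is $\delta=\delta(b)>0$ such that every law of the form (8) with $d(\sigma)<\delta$ satisfies $\max GW^r\le(1+\eta)\min GW^r$.

If not, take a sequence of counterexamples with $d(\sigma)\to0$ along which every $\sigma(z)$ converges. Call $z$ *heavy* if its limit is positive. At least one $z$ is heavy. For heavy $z$ the conditional relative entropy tends to zero, so
$$g(x)/G(z)\to1\quad(x\in z),\qquad f(y)/W(z)\to1\quad(y\supset z). \tag{9}$$

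Suppose $z$ is heavy, and $z'\subset z$ or $z'\supset z$. Choose $x\in z\cap z'$ and $y=z\cup z'$. Then
$$G(z')\gg g(x)\gg G(z),\qquad W(z')\gg f(y)\gg W(z).$$
So $z'$ is heavy. Applying (9) to both $z$ and $z'$ shows that $G(z')/G(z)\to1$ and $W(z')/W(z)\to1$. The inclusion graph on $\mathcal Y$ is connected, so $\max GW^r/\min GW^r\to1$. This contradiction proves the claim.

By the claim,
$$\delta\sum_j\mu(B_j)\le\sum_j\mathbb E_\mu\mathrm{KL}\big(\mu_{X_j,Y_j\mid Z}\,\|\,P_{X_j,Y_j\mid Z}\big)\le\mathbb E_\mu\mathrm{KL}\big(\mu_{X,Y\mid Z}\,\|\,P_{X,Y\mid Z}\big)\le\mathrm{KL}(\mu\|P).$$
The middle inequality holds because $P_{X,Y\mid Z}$ is a product over $j$. The last is the chain rule. Lemma 8 finishes the proof. ∎

### 2.6 With high probability no blurred digit is biased

Let $E_j$ be the set of $y_{-j}$ for which
$$\mathbb E_j(F-\mathbb E_jF)^2>4\eta^2\,\mathbb E_jF^2.$$

**Lemma 10.** $\sum_{j\in U}\mu(E_j)\ll k\kappa^\theta=o(1)$.

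*Proof.* We have $\Lambda^2\mu(E_j)=\mathbb E[F^21_{E_j}]$, so Lemma 7(a) gives $\mu(E_j)\ll\kappa$.

For a second bound, write $F=F_0+F_1$, where
$$F_1=T(\phi1_{B_j}),\qquad F_0=\mathbb E\big[H(Z)1_{B_j^c}(Z_{-j})\mid Y\big].$$
Both functions are non-negative. On a fixed $j$-line, $F_0$ is an average of functions with $\max\le(1+\eta)\min$, so it has the same property. In the $L^2$ norm on that line we therefore have
$$\|F-\mathbb E_jF\|_2\le\eta\|F\|_2+\|F_1\|_2.$$
Thus $\mathbb E_jF_1^2\ge\eta^2\mathbb E_jF^2$ on $E_j$. The extremal property (6) now gives
$$\eta^2\Lambda^2\mu(E_j)\le\|T(\phi1_{B_j})\|_2^2\le\Lambda^2\|\phi1_{B_j}\|_p^2=\Lambda^2\mu(B_j)^{2/p}.$$
Combining the two bounds,
$$\mu(E_j)=\mu(E_j)^\theta\mu(E_j)^{p/2}\ll\kappa^\theta\mu(B_j).$$
Sum over $j$ and apply Lemma 9. ∎

### 2.7 Completion of the proof

Under $\mu$, the law of $Y_j$ given $Y_{-j}$ has density $f^2$ with respect to $P_Y$, where $f=F/(\mathbb E_jF^2)^{1/2}$. Off $E_j$,
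$$\mathbb E_j(f-1)^2=2(1-\mathbb E_jf)\le2\big(1-(\mathbb E_jf)^2\big)\le8\eta^2.$$
By Cauchy–Schwarz, $\mathbb E_j|f^2-1|\le6\eta$ there. So off $E_j$ this conditional law is within $8\eta$ of $u$.

Order $U'$ row by row, starting each row at its least significant digit. Write $Y_{<j}$ for the coordinates in $U'$ that precede $j$. By averaging, the law of $Y_j$ given $Y_{<j}$ is within $8\eta+2\mu(E_j\mid Y_{<j})$ of $u$. By Markov's inequality and Lemma 10, all these laws are within $10\eta$ of $u$, outside an event of $\nu$-probability at most $\eta^{-1}\sum_j\mu(E_j)=o(1)$.

Generate two arrays $y,y'\in\mathcal Y^{U'}$ one position at a time. Each new entry has its $\nu$-conditional law given the earlier entries of its own array.

- While both laws are within $10\eta$ of $u$, couple the entries by Lemma 6. Start each row with carry 0, and pass each outgoing carry to the next position in the row.
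- If either law is farther from $u$, declare failure and finish the two arrays independently.

Each array has law $\nu$, so failure has probability $o(1)$.

Let $t\in\{0,1\}^m$ list the final carries of the rows, with $t=0$ in case of failure. Identify $\mathcal X^{J_0}$ with $\{0,\dots,b^\ell-1\}^m$. Choose $h$ uniformly from this set, independently of everything else, and put $h'=(h+t)\bmod b^\ell$. Then $h'$ is uniform and independent of $y'$. Also $h'=h+t$ in $\mathbb Z^m$, except with probability at most $mb^{-\ell}\le1/M$.

By Lemmas 6 and 7(b), the following all hold with probability at least $1/4-o(1)$:

- there is no failure, and $h'=h+t$;
- both $(h,y)$ and $(h',y')$ are occupied;
- the expression (3) equals 1 at the first position.

Fix such an outcome, and let $x,x'\in A$ witness the two occupations. Let $c_{i,s}\in\{0,1\}$ be the value of (3) for their digits in row $i$ and position $s$. The carries telescope, giving
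$$x'_i-x_i=\sum_{s<L-\ell}c_{i,s}b^s-t_ib^{L-\ell}+(h'_i-h_i)b^{L-\ell}=\sum_{s<L-\ell}c_{i,s}b^s.$$
So $x'-x\in\mathcal B^m$, and $x'\ne x$ because $c_{1,0}=1$. This contradicts the freeness of $A$. Proposition 5 and Theorem 1 follow. ∎

## 3. Proof of Theorem 2

Let $g=\gcd D$. Then $\mathcal C=g\mathcal C'$, where $\mathcal C'=\mathcal C_{b,D/g}$ has all digits at most $b-2$. Put $B=b^L$, and consider the integers
$$x=\sum_{i<L}x_iB^i,\qquad0\le x_i<B/b.$$
Let $A'$ consist of those for which $\sum x_i$ takes its most common value. There are at most $LB$ possible values, so $A'$ has density at least $b^{-2L}/L$ in $[0,B^L)$.

Suppose $x\in A'$ and $c=\sum_{i<L}c_iB^i\in\mathcal C'\setminus\{0\}$, written in base $B$. Then
$$c_i\le\frac{b-2}{b-1}(B-1)\le B-1-\frac Bb.$$
So adding $c$ to $x$ causes no carry in base $B$. The base-$B$ digit sum strictly increases, and $x+c\notin A'$. Hence $A'$ avoids $\mathcal C'$, and $gA'$ avoids $\mathcal C$.

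Take $L=\lceil\sqrt{\log_bN}\rceil$ and cover $[0,gB^L)$ by at most $2gB^L/N$ intervals of $N$ integers. In one of them $gA'$ has density at least $b^{-2L}/(2gL)$. Thus
$$I(N)\ge\exp\big(-(2+o(1))\sqrt{\log b\,\log N}\big).\qquad∎$$

## 4. Proof of Theorem 3

### 4.1 Part (a)

Here $b-1\notin D+D$, and in particular $b-1\notin D$. We construct a family of positive definite functions whose values on $\mathcal C$ depend holomorphically on a parameter. We then apply Harnack's inequality.

With $\{x\}$ the fractional part, put
$$w(x)=\{x\}(1-\{x\})=\sum_{k\ne0}\frac{1-e(kx)}{2\pi^2k^2},\qquad S(n)=\sum_{j\ge1}w(n/b^j).$$
The lowest non-zero digit of $n$ shows that $S(n)\ge(b-1)/b^2$ for $n>0$.

**Lemma 11.** *There is an odd, real, continuous, piecewise polynomial function $h$ on $\mathbb R/\mathbb Z$ with $\sum_{j\ge1}h(n/b^j)=S(n)$ for all $n\in\mathcal C$.*

*Proof.* Let $K=\{\sum_{i\ge1}d_ib^{-i}:d_i\in D\}$ and $\beta=1-\max K>0$. For $x=0.d_1d_2\ldots\in K$, define
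$$h_0(x)=w(x)1_{d_1=0}+w(bx)1_{d_2\ne0}. \tag{10}$$
Let $n=\sum n_ib^i\in\mathcal C$. In $\sum_jh_0(\{n/b^j\})$, the term $w(n/b^j)$ occurs exactly once: at index $j$ if $n_{j-1}=0$, and at index $j+1$ otherwise. So it suffices to extend $h_0$ to an odd function of the required kind.

Suppose $x,x'\in K$ and $x+x'=1$. Then $d_1+d_1'+\{bx\}+\{bx'\}=b$. Since $d_1+d_1'\ne b-1$, both fractional parts vanish. Thus, modulo 1, every non-zero point of $K\cap(-K)$ has $d_1\ne0$ and $d_2=0$.

For $t\ge2$, cover $K$ by the disjoint arcs $[a,a+(1-\beta)b^{-t}]$, where $a=0.d_1\ldots d_t$ has digits in $D$. On each arc, (10) defines a polynomial. Call the arc *null* if $d_1\ne0$ and $d_2=0$; the polynomial is then zero.

For large $t$, the non-null arcs meet the negatives of the arcs only at 0. Indeed, any other common point lies in $[\beta,1-\beta]$. The sets of such points are compact and decrease with $t$, and their intersection is empty by the previous paragraph.

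Fix such a $t$. Define $h_1$ by (10) on the arcs, by zero on their negatives, and by linear interpolation elsewhere. This is consistent because $h_0(0)=0$. Then $h(x)=h_1(x)-h_1(-x)$ works. ∎

The Fourier coefficients of $h$ are odd, purely imaginary and $O(k^{-2})$. So there is $\delta>0$ such that, for $\zeta=s+it$ in the sector $\Sigma=\{|t|<\delta s\}$,
$$sw(x)+ith(x)=\sum_{k\ne0}r_k(1-e(kx)),\qquad r_k=\frac s{2\pi^2k^2}-it\,\hat h(k)\ge0,\qquad\sum_{k\ne0}r_k=\frac s6.$$
Put $f_j(n)=\exp\big(-(sw+ith)(n/b^j)\big)$. Expanding the exponential shows that $f_j-e^{-s/6}$ is positive definite on $\mathbb Z$. The product $\prod_{j\ge1}f_j$ converges pointwise, since $w$ and $h$ are Lipschitz and vanish at 0. It is positive definite, and by Lemma 11 it equals $e^{-\zeta S(n)}$ on $\mathcal C$.

Let $\Psi$ be as in (1), with $N=b^L$ and $a_0\le1$. Non-negativity gives $|a_n|\le2a_0$. By Herglotz's theorem, every positive definite $f$ satisfies
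$$\mathcal L(f):=a_0f(0)+\operatorname{Re}\sum_{n>0}a_nf(n)\ge0.$$
Hence
$$v(\zeta)=a_0+\operatorname{Re}\sum_{n>0}a_ne^{-\zeta S(n)}$$
is non-negative and harmonic on $\Sigma$. We estimate it at two points.

At $\zeta=1/L$, the function $\prod_{j\le3L}f_j-e^{-1/2}$ is positive definite. So is the tail $f^*=\prod_{j>3L}f_j$, and $|1-f^*(n)|\le b^{-2L}$ for $0\le n<b^L$. Therefore, for large $L$,
$$v(1/L)\ge e^{-1/2}\mathcal L(f^*)\ge e^{-1/2}(1-2b^{-L})\ge\tfrac12.$$
At $\zeta=C_1L$ with $C_1=b^2\log b/(b-1)$, we have $e^{-\zeta S(n)}\le b^{-L}$ for $n>0$. So $v(C_1L)\le3a_0$.

Harnack's inequality and the dilation invariance of $\Sigma$ give $c_1>0$, depending only on $\delta$, such that $v(s')\ge c_1v(s)$ whenever $0<s\le s'\le2s$. Applying this $O(\log L)$ times yields $3a_0\ge L^{-O(1)}$. Since $\tau$ is non-increasing, part (a) follows. ∎

### 4.2 Part (b)

Let $G(x)=|D^*|^{-1}\sum_{d\in D^*}e(dx)$. As $D^*=b-1-D^*$, the function $e(-(b-1)x/2)G(x)$ is real. The gcd condition gives $\rho\in(0,1)$ with $|G(x)|\le\rho$ whenever $\|x\|\ge1/(2b)$. Define
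$$P_{ij}(x)=\prod_{i\le t<j}G(b^tx),\qquad P=\frac1{L^2}\sum_{0\le i<L\le j<2L}P_{ij}.$$
The coefficients of $P$ are non-negative and sum to 1. Its frequencies lie in $\mathcal C\cap[0,b^{2L})$, and its constant coefficient is at most $1/2$.

We show that $P$ is nearly real. Fix $x$ and put $u_t=\|b^tx\|$. Let $q(i,j)$ count the $t\in[i,j)$ with $u_t\ge1/(2b)$. Since $P_{ij}(x)$ is a real multiple of $e((b^j-b^i)x/2)$,
$$|\operatorname{Im}P_{ij}(x)|\le\pi(u_i+u_j)\rho^{q(i,j)}.$$

For fixed $i$, the indices $j$ with a given value of $q(i,j)$ form an interval. Every $t$ in this interval except possibly the last has $u_t<1/(2b)$, and so $u_{t+1}=bu_t$. The sum of $u_t$ over the interval is therefore at most $\frac12\cdot\frac b{b-1}\le1$. This gives $\sum_ju_j\rho^{q(i,j)}\le1/(1-\rho)$.

The same argument bounds $\sum_iu_i\rho^{q(i,j)}$ for fixed $j$. Hence
$$|\operatorname{Im}P(x)|\le C_2/L,\qquad C_2=2\pi/(1-\rho).$$

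Take $m=\lfloor L/C_2\rfloor$ and
$$\Psi(x)=\operatorname{Re}\prod_{s=0}^{m-1}\frac{2+P(b^{2Ls}x)}3.$$
Since $\operatorname{Re}(2+P)\ge1$, each factor has argument at most $C_2/L$ in absolute value. The product has argument at most 1 in absolute value, so $\Psi\ge0$.

Also $\Psi(0)=1$, the frequencies of $\Psi$ lie in $\mathcal C\cap[0,b^{2Lm})$, and its constant coefficient is at most $(5/6)^m$. Choosing $L=\lfloor\sqrt{\log_bN}\rfloor$ makes $b^{2Lm}\le N$, and so $\tau(N)\le\exp(-c\sqrt{\log N})$. ∎

## 5. Proof of Theorem 4

We reduce to the rank argument for the Sperner capacity of a directed cycle, due to Calderbank, Frankl, Graham, Li and Shepp [8], Blokhuis [2] and Alon [1].

Suppose $d-1,d\in D$. For $x\in\{0,\dots,b-1\}^m$, put $\iota(x)=\sum_{i<m}x_ib^{2i}$. Write $x\to y$ if $x\ne y$ and $y_i-x_i\equiv0$ or $d\pmod b$ for every $i$. In that case $y_i-x_i\in\{0,d,d-b\}$.

For such $x,y$, compute $\iota(y)-\iota(x)$ in base $b^2$. Each resulting block has the following two base-$b$ digits.

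| $y_i-x_i$ | no incoming borrow | incoming borrow |
|---|---|---|
| $0$ | $(0,\,0)$ | $(b-1,\,b-1)$ |
| $d$ | $(0,\,d)$ | $(0,\,d-1)$ |
| $d-b$ | $(b-1,\,d)$ | $(b-1,\,d-1)$ |

All these digits lie in $D$. So $\iota(y)-\iota(x)\in\mathcal C$ whenever $x\to y$ and $\iota(y)>\iota(x)$.

Suppose $\iota(A)$ avoids $\mathcal C$. Then every arrow inside $A$ decreases $\iota$. Let $\Pi$ be the permutation matrix of $a\mapsto(a+d)\bmod b$. The matrix $(\mathrm{Id}-\Pi)^{\otimes m}$ has rank at most $(b-1)^m$. Its diagonal entries are 1, and its other non-zero entries correspond to arrows.

Its principal submatrix on $A$, ordered by $\iota$, is therefore triangular and invertible. Hence $|A|\le(b-1)^m$.

Translates of the image of $\iota$ tile $[0,b^{2m})$. So $I(N)\le2(1-1/b)^m$ whenever $b^{2m}\le N$. Taking $m=\lfloor\frac12\log_bN\rfloor$ completes the proof. ∎
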